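# A nearest-point proof of the Carr–Simonetti theorem for the graphical TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carr and Simonetti gave a mixed-integer formulation of the graphical traveling salesman problem and proved that every feasible solution is a convex combination of tours. Their proof reduces the claim to the fractional spanning-tree packing theorem. We give a direct proof that is about as long as their reduction alone and uses no packing or polyhedral theorem. We take the convex combination of tours nearest to the solution and use the error as a cost vector. An upper bound on the variables shows that no cost is negative. One partition inequality shows that no cost is positive.

## 1. The theorem

Let $G=(V,E)$ be a finite loopless graph. Write $\delta(v)$ for the set of edges at $v$, and $\delta(V_1,\dots,V_k)$ for the set of edges joining different parts of a partition of $V$. For $u\in\mathbb R^E$ and $B\subseteq E$, put $u(B)=\sum_{e\in B}u_e$.

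A *tour* is a vector $T\in\mathbb Z_{\ge0}^E$ such that the multigraph on $V$ with $T_e$ copies of each edge $e$ is connected and has only even degrees. These are the "Euler tours" of [2]. The graphical traveling salesman problem (GTSP) asks for a tour of minimum length [5].

Carr and Simonetti [2] introduced the following constraints on $x,y,z,t\in\mathbb R^E$:

$$x_e=y_e+2z_e\qquad(e\in E),\tag{1}$$

$$\sum_{e\in F}(1-y_e)+\sum_{e\in\delta(v)\setminus F}y_e\ge1\qquad(v\in V,\ F\subseteq\delta(v),\ |F|\text{ odd}),\tag{2}$$

$$t\big(\delta(V_1,\dots,V_k)\big)\ge k-1\qquad(V_1,\dots,V_k\text{ a partition of }V),\tag{3}$$

$$0\le t_e\le y_e+z_e\le1,\qquad z_e\ge0,\qquad y_e\in\{0,1\}\qquad(e\in E).\tag{4}$$

These are their constraints (4.1)–(4.7), without the redundant bounds $t_e\le1$ and $z_e\le1$. Only $y$ is required to be integral.

Their main theorem [2, Theorem 1] says that every feasible $x$ is a convex combination of tours. We prove it in a form that also specifies the tours. For $Y\subseteq E$, let $\mathcal T_Y$ be the set of tours that equal $1$ on $Y$ and take values in $\{0,2\}$ elsewhere.

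**Theorem.** *Let $(x,y,z,t)$ satisfy (1)–(4), and let $Y=\{e:y_e=1\}$. Then $x$ is a convex combination of tours in $\mathcal T_Y$.*

## 2. Previous proofs and what is new

The simplest previous proof I know is the one in [2]. That work later appeared at IPCO 2021 and, with Ravi, in journal form [3]. Numbering and comparisons here refer to the arXiv version, the only one I have examined. The proof has three stages.

1. It invokes the fractional tree-packing theorem: a nonnegative vector satisfying the partition inequalities dominates a convex combination of spanning trees. This is applied to $y+z$.
2. It removes $Y$ from each tree, doubles what remains, and adds $Y$. This gives a convex combination of tours dominated by $x$.
3. It adds further doubled edges to suitable fractions of these tours to reach equality.

The difficulty lies in the first stage, which is not proved in [2]. The packing theorem is classical; see Fulkerson [6], Chopra [4] and Schrijver [10, Chapter 50]. There are two standard routes to it.

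- One uses linear programming duality or a separating hyperplane to pass to an arbitrary nonnegative cost vector. It then runs a minimum spanning tree algorithm and bounds the tree's cost by a weighted sum of partition inequalities.
- The other deduces it from the integral packing theorem of Tutte [12] and Nash-Williams [9]. Truong and Poggi-Corradini [11] give a detailed derivation.

**The contribution of this note is the proof in Section 3.** It replaces all three stages, including the proof of the packing theorem, by one extremal choice and two sign checks. It uses only two outside facts: a continuous function on a nonempty compact set attains its minimum, and a connected graph on $k$ vertices has a spanning tree with $k-1$ edges. I claim no novelty for the statement. The restriction to $\mathcal T_Y$ can also be obtained by carrying out stage 3 with care.

The method has precedents. The optimality condition for a nearest point of a polytope is standard; see Wolfe [13]. The idea that level sets of a least-norm point give tight inequalities comes from Fujishige's work on polymatroid bases [7]. Least-squares problems over distributions of spanning trees are studied in [1, 8, 11]. Here the idea is applied to the convex hull of tours, with no inequality description of that hull assumed.

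## 3. The proof

By (1) and (4),

$$x_e=1\quad(e\in Y),\qquad\qquad 2t_e\le x_e\le2\quad(e\notin Y).\tag{5}$$

Every vertex $v$ has even degree in $Y$, since otherwise $F=Y\cap\delta(v)$ violates (2). So a vector that is $1$ on $Y$ and $0$ or $2$ elsewhere lies in $\mathcal T_Y$ as soon as its support connects $V$. By (3), $G$ is connected, so $\mathcal T_Y$ is nonempty.

**The nearest point.** Let $p=\sum_i\lambda_iT^i$, with all $\lambda_i>0$, be a convex combination of tours in $\mathcal T_Y$ that minimizes the Euclidean distance $\|p-x\|$. Regard

$$c=p-x$$

as a vector of edge costs. It vanishes on $Y$. Moving a small weight $\varepsilon>0$ from $T^i$ to any $T\in\mathcal T_Y$ changes $\|p-x\|^2$ by

$$2\varepsilon\,c\cdot(T-T^i)+\varepsilon^2\|T-T^i\|^2 .$$

This cannot be negative, so *each $T^i$ is a cheapest tour in $\mathcal T_Y$.*

**No cost is negative.** If $c_e<0$, then every $T^i$ uses $e$ twice, since otherwise adding two copies of $e$ would make it cheaper. But then $c_e=2-x_e\ge0$ by (5), a contradiction.

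**No cost is positive.** Let $B=\{e:c_e>0\}\subseteq E\setminus Y$. All edges outside $B$ cost zero. Let $k$ be the number of components of $(V,E\setminus B)$.

Since $T^i$ is connected, some $k-1$ of its edges, all in $B$, connect these components. It uses no other edge of $B$. Otherwise we could delete those other edges and add two copies of every unused edge outside $B$, obtaining a cheaper tour in $\mathcal T_Y$. Hence $T^i(B)=2(k-1)$ for every $i$.

All edges between the $k$ components lie in $B$, so (5), (3) and $t\ge0$ give

$$x(B)\ \ge\ 2t(B)\ \ge\ 2(k-1)\ =\ p(B).$$

Thus $c(B)\le0$, which forces $B=\emptyset$. Therefore $c=0$ and $x=p$. ∎

## 4. Remarks

The proof above is complete and uses none of these remarks.

**Why one partition suffices.** The duality proof of the packing theorem handles an arbitrary cost vector. It therefore orders the edges by cost and combines the inequalities for a whole chain of partitions. Our cost vector is the error $p-x$ itself. To rule out positive entries, it is enough to show that their unweighted sum is at most zero, and that takes one inequality. Projecting onto tours instead of trees also gives equality directly, so no padding stage is needed.

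**The packing theorem is recovered.** Suppose $w\in[0,1]^E$ satisfies the partition inequalities. Then $y=0$, $z=t=w$, $x=2w$ is feasible. The Theorem says that $w$ is a convex combination of incidence vectors of connected spanning subgraphs. Choosing a spanning tree in each shows that $w$ dominates a convex combination of spanning trees.

This is exactly the fact imported in stage 1. So every proof of the Theorem has to establish or import that fact, and Section 3 establishes it.

**The formulation is exact.** Let $Y$ have even degrees, and let $y$ be its incidence vector. The left side of (2) equals $|F\mathbin{\triangle}(Y\cap\delta(v))|$, which is odd and hence at least $1$. For $T\in\mathcal T_Y$, put

$$x=T,\qquad z=(T-y)/2,\qquad t=y+z.$$

Then (1) and (4) hold. So does (3), because $t$ is the incidence vector of a connected spanning subgraph.

With $y$ fixed, the constraints are linear. Together with the Theorem, this shows that the feasible vectors $x$ for this $y$ form exactly $\operatorname{conv}\mathcal T_Y$.

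For nonnegative edge lengths, some shortest tour uses each edge at most twice, since any multiplicity of three or more can be lowered by two. Thus minimizing length subject to (1)–(4) gives the GTSP optimum.

**The compact version is covered too.** In [2, Section 4.1], the inequalities (3) are also replaced by a polynomial-size flow system on $V=\{1,\dots,n\}$. That system has nonnegative arc capacities $a_{ij}$ with $t_{\{i,j\}}=a_{ij}+a_{ji}$. For each $r<n$, it has a flow $0\le\phi^r\le a$ with net inflow $1$ at $r$ and net inflow $0$ at every $j<r$.

These conditions imply (3). Take a partition into $k$ parts and a part $S$ not containing $n$, and let $r=\max S$. The net inflow of $\phi^r$ into $S$ is $1$, so the arcs entering $S$ have total capacity at least $1$. Each arc enters at most one part, so summing over the $k-1$ such parts gives (3). The Theorem therefore holds for the flow formulation as well.
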